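\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\title[An Elementary Proof of the Hodge-Riemann Relations for Schur Classes]{An Elementary Proof of the Hodge-Riemann Relations\\ for Schur Polynomials of Positive Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{14C17, 32J27, 05E05, 52A40}

\begin{document}

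\begin{abstract}
We give a short proof of the theorem of Ross and Toma that Schur polynomials of strictly positive $(1,1)$-forms, and of K\"ahler classes, have the Hodge-Riemann property. It uses no algebraic geometry, and in the linear case it is purely linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $d\ge 2$. A class $\Omega\in H^{d-2,d-2}_\R(X)$ is said to have the \emph{Hodge-Riemann property} if the quadratic form
$$Q_\Omega:H^{1,1}_\R(X)\to\R,\quad \alpha\mapsto\int_X\alpha^2\wedge\Omega$$
has signature $(1,h^{1,1}-1)$. In the linear version of this notion, $\Omega$ is a real $(d-2,d-2)$-form on a complex vector space $E$ of dimension $d$, and one asks that
$$Q_\Omega:{\textstyle\bigwedge^{1,1}_\R}E^*\to\R,\quad \alpha\mapsto\frac{\alpha^2\wedge\Omega}{\vol}$$
have signature $(1,d^2-1)$.

The classical examples are the products $\Omega=\omega_1\wedge\cdots\wedge\omega_{d-2}$ of strictly positive $(1,1)$-forms, treated by Alexandrov \cite{Ale38}, and of K\"ahler classes, treated by Gromov \cite{Gro90}. Ross and Toma discovered that the product can be replaced by any Schur polynomial. Write $c_r$ for the $r$-th elementary symmetric polynomial in $x_1,\ldots,x_e$, with $c_r=0$ unless $0\le r\le e$, and for a partition $\lambda=(\lambda_1,\ldots,\lambda_N)$ put
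$$s_\lambda(x_1,\ldots,x_e):=\det\big(c_{\lambda_i-i+j}\big)_{1\le i,j\le N}.$$

\begin{theorem}[{Ross-Toma \cite[Theorem 1.1]{RT22}}]\label{thm:intro}
Suppose that $d\ge2$, $e\ge1$, and that $e\ge\lambda_1\ge\cdots\ge\lambda_N\ge0$ are integers with sum $d-2$.
\begin{enumerate}
\item For all strictly positive $(1,1)$-forms $\omega_1,\ldots,\omega_e$ on $E$, the form $s_\lambda(\omega_1,\ldots,\omega_e)$ has the Hodge-Riemann property.
\item For all K\"ahler classes $\omega_1,\ldots,\omega_e$ on $X$, the class $s_\lambda(\omega_1,\ldots,\omega_e)$ has the Hodge-Riemann property.
\end{enumerate}
\end{theorem}

Their proof of (1) goes through projective geometry, and they ask whether linear algebra suffices. We show that it does. A single elementary induction reduces both statements to the classical case of products, whose short proof we also include.

\subsection*{Outline of the proof}

The class $s_\lambda(\omega_1,\ldots,\omega_e)$ is one of the coefficients of the polynomial
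$$\prod_{1\le i<j\le N}(y_j-y_i)\ \prod_{i=1}^N\prod_{j=1}^e(\omega_j+y_i)$$
in auxiliary variables $y_1,\ldots,y_N$. We treat the $y_i$ as additional $(1,1)$-classes, which extends the quadratic form to a larger space, and then remove the factors $\omega_j+y_i$ one at a time.

Removing a factor $\omega+y$ expresses the quadratic form as the sum of two simpler ones of the same kind, each with at most one positive eigenvalue. To see that the sum does not have two, we use the identity
\begin{equation}\label{eq:identity}
(\omega+y)\beta^2=\omega(\beta+sy)^2+y(\beta-s\omega)^2-s^2\omega y(\omega+y).
\end{equation}
The contribution of the last term is non-positive, because a certain polynomial has non-negative coefficients. The real number $s$ can be chosen, linearly in $\beta$, to make the contribution of the middle term non-positive too. So only the first term can give a positive direction. The case of equality in the same estimate gives non-degeneracy.

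\subsection*{Comparison with previous work}

The proof in \cite{RT22} approximates K\"ahler classes on a torus by rational ones and applies the results of \cite{RT19,RT21} on ample and nef vector bundles. These rest on degeneracy loci, resolution of singularities and the Bloch-Gieseker theorem. A separate ``augmentation'' argument then restores the non-degeneracy that is lost in the limit.

Ross, S\"u\ss{} and Wannerer \cite{RSW23} also start from the case of products, and replace $s_\lambda$ by any non-zero dually Lorentzian polynomial. Their route to Theorem \ref{thm:intro} needs the Br\"and\'en-Huh theory of operators preserving Lorentzian polynomials \cite{BH20}. It also needs the fact that $s_\lambda$ is dually Lorentzian, which Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS22} obtain from the Hodge index theorem on an irreducible degeneracy locus. Lu and Zheng \cite{LuZ25} extend the geometric method of Ross and Toma to other bidegrees, and Li and Zheng \cite{LiZ26} carry it over to bundles on K\"ahler manifolds. Larson and Stapledon \cite{LS26} prove in a purely algebraic setting that Schur classes give forms with at most one positive eigenvalue. They too adjoin variables and use the Vandermonde determinant, but they rely on the Hodge-Riemann relations in higher degree and on a theorem of Kashiwara and Kawai.

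None of these tools is needed here. On the other hand, those works go beyond Theorem \ref{thm:intro}, and we say nothing about non-split bundles or about the convex combinations of Schur classes in \cite[Theorem 1.2]{RT22}.

Several of our ingredients have precedents. The expression of $s_\lambda$ as a coefficient is classical, and geometrically it is an integral over the flag variety of Kempf and Laksov \cite{KL74}, see \cite{DP19}. The intermediate polynomials are flagged Schur polynomials, and \eqref{eq:recursion} is a recursion of the type used by Wachs \cite{Wac85}. Enlarging $H^{1,1}$ by an auxiliary direction is central to \cite{RT22}. Finally, Lemma \ref{lem:gluing} is a variant of a lemma of Anari, Liu, Oveis Gharan and Vinzant \cite[Lemma 3.3]{ALOV18} on sums of log-concave polynomials that have a common directional derivative. They assume that all coefficients and directions are non-negative, which fails for our forms (Example \ref{ex:h2}). The identity \eqref{eq:identity} lets us do without this assumption.

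\section{Preliminaries}

\subsection{Notation}

We treat the two cases together. In the linear case let $R:=\bigoplus_r\bigwedge^{r,r}_\R E^*$, fix a positive volume form $\vol$, and write $\int\gamma:=\gamma/\vol$ for $\gamma$ of bidegree $(d,d)$. In the K\"ahler case let $R:=\bigoplus_rH^{r,r}_\R(X)$ and let $\int$ be integration over $X$. Thus $R$ is a commutative algebra graded by $r$, and we extend $\int$ by zero outside degree $d$. The degree one part of $R$ is denoted by $W$. A \emph{positive class} is an element of $W$ that is a strictly positive form, respectively a K\"ahler class.

\subsection{Quadratic forms}\label{sec:quadratic}

For a symmetric bilinear form $Q$ on a finite dimensional real vector space $V$ we abbreviate $Q(v,v)$ to $Q(v)$. We say that $Q$ has the \emph{Hodge-Riemann property} if its signature is $(1,\dim V-1)$. We will use the following consequences of Sylvester's law of inertia.
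\begin{itemize}
\item The form $Q$ has at most one positive eigenvalue if and only if it is negative semidefinite on the kernel of some linear form.
\item If $Q$ takes a positive value, then it has the Hodge-Riemann property if and only if it is negative definite on the kernel of some linear form.
\end{itemize}
In both statements the linear form may be taken to be $Q(\cdot,h)$ for any $h$ with $Q(h)>0$.

\subsection{The theorems of Alexandrov and Gromov}

The following is all that we need to know about $R$. It is proved in Section \ref{sec:products}.

\begin{theorem}[\cite{Ale38,Gro90}]\label{thm:classical}\
\begin{enumerate}
\item A product of $d$ positive classes has strictly positive integral.
\item A product of $d-2$ positive classes has the Hodge-Riemann property.
\end{enumerate}
\end{theorem}

\section{Gluing}\label{sec:gluing}

In this section $W\subset V$ are arbitrary finite dimensional real vector spaces.

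\begin{definition}
A symmetric bilinear form on $V$ \emph{has property (H)} if it has at most one positive eigenvalue and its restriction to $W$ has the Hodge-Riemann property.
\end{definition}

Given a symmetric trilinear form $T$ on $V$ and $v\in V$, we write $T_v$ for the bilinear form $T(v,\cdot,\cdot)$.

\begin{lemma}\label{lem:gluing}
Suppose that $\omega\in W$ and $y\in V$ satisfy the following.
\begin{enumerate}[label=(G\arabic*),ref=G\arabic*]
\item\label{G1} $T_\omega$ has at most one positive eigenvalue.
\item\label{G2} $T_y$ has property (H).
\item\label{G3} $T_y(\omega)>0$, $\ T_{\omega+y}(\omega)>0$ and $T(\omega,y,\omega+y)\ge0$.
\end{enumerate}
Then $T_{\omega+y}$ has property (H).
\end{lemma}

\begin{proof}
Expanding as in \eqref{eq:identity}, we have for all $\beta\in V$ and $s\in\R$
\begin{equation}\label{eq:gluing}
T_{\omega+y}(\beta)=T_\omega(\beta+sy)+T_y(\beta-s\omega)-s^2\,T(\omega,y,\omega+y).
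\end{equation}
Take $s=s(\beta):=T_y(\beta,\omega)/T_y(\omega)$, so that $\beta-s\omega$ is $T_y$-orthogonal to $\omega$. By \eqref{G1} there is a linear form $\ell$ with $T_\omega\le0$ on $\ker\ell$. The subspace
$$U:=\{\beta\in V:\ \ell(\beta+s(\beta)y)=0\}$$
is again the kernel of a linear form. For $\beta\in U$ the three terms on the right of \eqref{eq:gluing} are non-positive, by \eqref{G1}, \eqref{G2} and \eqref{G3} respectively. So $T_{\omega+y}$ has at most one positive eigenvalue.

Now let $\beta\in U\cap W$ satisfy $T_{\omega+y}(\beta)=0$. Then all three terms vanish, and in particular $T_y(\beta-s\omega)=0$. Since $\beta-s\omega$ lies in $W$ and is $T_y$-orthogonal to $\omega$, \eqref{G2} gives $\beta=s\omega$. As $T_{\omega+y}(\omega)>0$, this forces $\beta=0$. Thus $T_{\omega+y}$ is negative definite on $U\cap W$ and positive at $\omega$, so its restriction to $W$ has the Hodge-Riemann property.
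\end{proof}

\section{Flagged Schur polynomials and the proof of Theorem \ref{thm:intro}}\label{sec:flagged}

Fix $N\ge1$ and positive classes $\uo=(\omega_1,\ldots,\omega_e)$. We use the following notation.
\begin{itemize}
\item $V:=W\oplus\R y_1\oplus\cdots\oplus\R y_N$ is the degree one part of $R[y_1,\ldots,y_N]$.
\item $\Delta:=\det(y_i^{j-1})_{1\le i,j\le N}=\prod_{i<j}(y_j-y_i)$.
\item For $p\in\Z^N$ and a polynomial $g$ in the $y_i$, with coefficients in $R$ or in $\Z[x_1,\ldots,x_e]$,
$$[g]_p:=\text{the coefficient of }y_1^{p_1}\cdots y_N^{p_N}\text{ in }\Delta g.$$
\item For $b\in\{0,\ldots,e\}^N$,
$$P_b:=\prod_{i=1}^N\prod_{j=1}^{b_i}(x_j+y_i)\quad\text{and}\quad F_{p,b}:=[P_b]_p\in\Z[x_1,\ldots,x_e].$$
The polynomial $F_{p,b}$ is zero or homogeneous of degree $m(p,b):=|b|-|p|+\binom N2$, where $|\cdot|$ is the sum of the entries. We write $P_b(\uo)$ and $F_{p,b}(\uo)$ for the results of setting $x_j=\omega_j$.
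\item For $\Omega\in R$, a symmetric bilinear form on $V$ is defined by
$$\cQ^\Omega_{p,b}(\beta_1,\beta_2):=\int\Omega\,[\beta_1\beta_2P_b(\uo)]_p.$$
On $W$ its quadratic form is $\alpha\mapsto\int\alpha^2\,\Omega\,F_{p,b}(\uo)$.
\end{itemize}

\begin{definition}
The pair $(p,b)$ is \emph{monotone} if $p_1\le\cdots\le p_N$ and $b_1\ge\cdots\ge b_N$. It is \emph{good} if it is monotone and
\begin{enumerate}[label=(C\arabic*),ref=C\arabic*]
\item\label{C1} $p_i\ge i-1$ for all $i$,
\item\label{C2} $(p_i,b_i)\ne(p_{i+1},b_{i+1})$ for all $i<N$,
\item\label{C3} $p_N\le b_N+N-1$.
\end{enumerate}
\end{definition}

The statement we prove by induction is the following. Theorem \ref{thm:intro} will come from the case $b=(e,\ldots,e)$.

\begin{theorem}\label{thm:main}
Let $(p,b)$ be a good pair with $m(p,b)\le d-2$, and let $\Omega$ be a product of $d-2-m(p,b)$ positive classes. Then $\cQ^\Omega_{p,b}$ has property (H).
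\end{theorem}

\subsection{Basic properties of monotone pairs}

If $(p,0)$ is good then $0\le p_1<\cdots<p_N\le N-1$, so $p=(0,1,\ldots,N-1)$. The corresponding monomial has coefficient $1$ in the homogeneous polynomial $\Delta$. Hence
\begin{equation}\label{eq:base}
m(p,0)=0\quad\text{and}\quad[g]_p=g(0,\ldots,0)\qquad\text{if $(p,0)$ is good.}
\end{equation}

\begin{lemma}\label{lem:vanishing}
Let $(p,b)$ be monotone but not good. Then $F_{p,b}=0$, and $\cQ^\Omega_{p,b}$ has at most one positive eigenvalue for every $\Omega$. If \eqref{C1} fails, then $[g]_p=0$ for all $g$.
\end{lemma}

\begin{proof}
If \eqref{C1} fails at $i$, then $p_1,\ldots,p_i\le i-2$. In each monomial of $\Delta$ the exponents of $y_1,\ldots,y_i$ are distinct, so one of them is at least $i-1$. Thus $[g]_p=0$ for all $g$, which gives all the assertions.

If \eqref{C2} fails at $i$, then $[gP_b]_p=0$ whenever $g$ is symmetric in $y_i,y_{i+1}$, because $\Delta gP_b$ is antisymmetric in these variables and $p_i=p_{i+1}$. If \eqref{C3} fails, then $[gP_b]_p=0$ whenever $g$ does not involve $y_N$, because $\Delta P_b$ has degree $b_N+N-1<p_N$ in $y_N$. In both cases $g=1$ gives $F_{p,b}=0$. Taking $g=\beta^2$ with $\beta=\alpha+\sum_jt_jy_j$ and $\alpha\in W$ shows that $\cQ^\Omega_{p,b}$ vanishes on the hyperplane $\{t_i=t_{i+1}\}$, respectively $\{t_N=0\}$.
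\end{proof}

Now let $(p,b)$ be good with $b\ne0$. Let $k$ be the largest index with $b_k=b_1$, and let $p'$ and $b'$ be obtained from $p$ and $b$ by subtracting $1$ from the $k$-th entry. Then
\begin{equation}\label{eq:factor}
P_b=(x_{b_k}+y_k)P_{b'}\quad\text{and}\quad[y_kg]_p=[g]_{p'}\ \text{ for all }g,
\end{equation}
and therefore
\begin{equation}\label{eq:recursion}
F_{p,b}=x_{b_k}F_{p,b'}+F_{p',b'}.
\end{equation}

\begin{lemma}\label{lem:step}
The pairs $(p,b')$, $(p',b)$ and $(p',b')$ are monotone, and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The pair $(p',b')$ is good.
\item The pair $(p,b')$ is good, and $[g]_{p'}=0$ for all $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $k$, the sequence $b'$ is non-increasing and non-negative. If $k>1$ then $b_{k-1}=b_k$, so $p_{k-1}<p_k$ by \eqref{C2}. Hence $p'$ is non-decreasing, and the three pairs are monotone. Moreover $b'_{k-1}>b'_k$ when $k>1$, so for $(p',b')$ and $(p,b')$ condition \eqref{C2} only needs checking at $i=k$, when $k<N$.

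Suppose $p_k\ge k$. Then $(p',b')$ satisfies \eqref{C1}. It satisfies \eqref{C2} since $p'_k<p_k\le p_{k+1}$, and \eqref{C3} since $p'_N-b'_N=p_N-b_N$. So (a) holds.

Otherwise $p_k=k-1$. The pair $(p,b')$ inherits \eqref{C1}, and satisfies \eqref{C2} since $p_k<k\le p_{k+1}$. Condition \eqref{C3} is unchanged if $k<N$, and follows from $p_N=N-1$ if $k=N$. Finally $p'$ violates \eqref{C1}, so (b) holds by Lemma \ref{lem:vanishing}.
\end{proof}

\begin{lemma}\label{lem:positivity}
If $(p,b)$ is monotone then $F_{p,b}$ has non-negative coefficients. If $(p,b)$ is good then $F_{p,b}\ne0$.
\end{lemma}

\begin{proof}
We use induction on $|b|$. By Lemma \ref{lem:vanishing} we may assume that $(p,b)$ is good. If $b=0$ then $F_{p,b}=1$ by \eqref{eq:base}. Otherwise, by Lemma \ref{lem:step}, both pairs on the right of \eqref{eq:recursion} are monotone and at least one is good.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

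We use induction on $|b|$. If $b=0$, then by \eqref{eq:base} the form $\cQ^\Omega_{p,b}$ is the pullback of $Q_\Omega$ under the projection $V\to W$, and Theorem \ref{thm:classical}(2) applies.

Suppose $b\ne0$, and take $k,p',b'$ as above. Put $\omega:=\omega_{b_k}$, $y:=y_k$ and
$$T(\beta_1,\beta_2,\beta_3):=\int\Omega\,[\beta_1\beta_2\beta_3P_{b'}(\uo)]_p\quad\text{for }\beta_1,\beta_2,\beta_3\in V.$$
By \eqref{eq:factor},
$$T_{\omega+y}=\cQ^\Omega_{p,b},\qquad T_\omega=\cQ^{\Omega\omega}_{p,b'},\qquad T_y=\cQ^\Omega_{p',b'}.$$
Since $m(p,b')=m(p,b)-1$ and $m(p',b')=m(p,b)$, the inductive hypothesis applies to $T_\omega$ if $(p,b')$ is good, and to $T_y$ if $(p',b')$ is good.

In case (b) of Lemma \ref{lem:step} we have $T_y=0$, so $T_{\omega+y}=T_\omega$ has property (H).

In case (a) we apply Lemma \ref{lem:gluing}. Condition \eqref{G1} holds by induction if $(p,b')$ is good, and by Lemma \ref{lem:vanishing} if it is not. Condition \eqref{G2} holds by induction. For \eqref{G3}, recall that $(p',b')$ and $(p,b)$ are good and that $(p',b)$ is monotone. Hence Lemma \ref{lem:positivity} and Theorem \ref{thm:classical}(1) give
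\begin{align*}
T_y(\omega)&=\int\Omega\,\omega^2F_{p',b'}(\uo)>0,\\
T_{\omega+y}(\omega)&=\int\Omega\,\omega^2F_{p,b}(\uo)>0,\\
T(\omega,y,\omega+y)&=\int\Omega\,\omega\,F_{p',b}(\uo)\ge0.
\end{align*}
So $T_{\omega+y}$ has property (H). \qed

\subsection{Proof of Theorem \ref{thm:intro}}

Appending a zero to $\lambda$ if necessary, we may assume $N\ge1$. Put
$$b_i:=e\quad\text{and}\quad p_i:=e-\lambda_i+i-1\qquad\text{for }1\le i\le N.$$
This pair is good: $p$ is strictly increasing, \eqref{C1} says $\lambda_i\le e$, and \eqref{C3} says $\lambda_N\ge0$. Also $m(p,b)=|\lambda|=d-2$. The $i$-th row of the determinant
$$\Delta P_b=\det\Big(\sum_rc_r\,y_i^{\,e-r+j-1}\Big)_{1\le i,j\le N}$$
involves none of the auxiliary variables except $y_i$. So coefficients can be extracted row by row, which gives
$$F_{p,b}=\det(c_{e+j-1-p_i})=\det(c_{\lambda_i-i+j})=s_\lambda.$$
By Theorem \ref{thm:main} with $\Omega=1$, the restriction of $\cQ^1_{p,b}$ to $W$ has the Hodge-Riemann property. This restriction is $Q_{s_\lambda(\uo)}$, which proves both (1) and (2). \qed

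\begin{example}\label{ex:h2}
Take $d=4$, $e=2$ and $\lambda=(1,1)$, so that $p=(1,2)$, $b=(2,2)$ and $k=2$. The recursion \eqref{eq:recursion} reads
$$x_1^2+x_1x_2+x_2^2=x_2(x_1+x_2)+x_1^2.$$
Here $\cQ^1_{p,b}(y_2)=-\int\omega_1^2\omega_2^2<0$, so $y_2$ does not behave like a positive class. Nevertheless the last inequality in \eqref{G3} holds, with equality, because $p'=(1,1)$ and so $F_{p',b}=0$.
\end{example}

\begin{remark}
The argument applies to any commutative graded $\R$-algebra $R$ with $\dim W<\infty$, equipped with an integral in degree $d$ and a set of positive classes for which Theorem \ref{thm:classical} holds. If $|\lambda|\le d-2$ and $\lambda_1\le e$, then Lemma \ref{lem:positivity} and Theorem \ref{thm:main} show that $\gamma\mapsto\int\gamma\,s_\lambda(\uo)$ is again such an integral, in degree $d-|\lambda|$. By iterating we recover the Hodge-Riemann property for products of non-zero Schur polynomials of positive classes of total degree $d-2$, compare \cite{RSW23}.
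\end{remark}

\section{Products of positive classes in the linear and K\"ahler cases}\label{sec:products}

For completeness we prove Theorem \ref{thm:classical}. Nothing in this section is new. The linear case is Timorin's induction \cite{Tim98} in bidegree $(1,1)$. The passage to the K\"ahler case is Gromov's pointwise to global argument \cite{Gro90}, see also \cite{DN06} and \cite[Section 5]{RT22}.

\subsection{The linear case}

Given a strictly positive form $\omega$, choose coordinates in which $\omega=\sum_j\eta_j$ with $\eta_j:=i\,dz_j\wedge d\bar z_j$, and let $E_j:=\{z_j=0\}$. The choice of positive volume forms is immaterial, and for those given by the coordinates we have
\begin{equation}\label{eq:restrict}
\int_E\gamma\,\eta_j=\int_{E_j}\gamma|_{E_j}\quad\text{for every $(d-1,d-1)$-form }\gamma.
\end{equation}
Strict positivity is preserved by restriction, so (1) follows by induction from the case $d=1$.

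For (2), let $A$ be the hermitian matrix of $\alpha\in W$. Comparing coefficients of $t^2$ in $\int(\omega+t\alpha)^d=d!\det(I+tA)$ gives
$$\int\alpha^2\omega^{d-2}=(d-2)!\,\big((\tr A)^2-\tr(A^2)\big).$$
This is positive at $A=I$ and negative definite on $\{\tr A=0\}$. So $\omega^{d-2}$ has the Hodge-Riemann property, which settles the case $d=2$.

Let $d\ge3$ and assume (2) in dimension $d-1$. The set of $(d-2)$-tuples of strictly positive forms is connected, so it suffices to show that $Q_\Omega$ is non-degenerate for each product $\Omega=\Omega'\omega$ of such a tuple. Take coordinates adapted to the last factor $\omega$ as above, and let $\alpha$ lie in the kernel of $Q_\Omega$. Then $\int\alpha\,\omega\,\Omega'\eta_j=0$, so by \eqref{eq:restrict} the restrictions of $\alpha$ and $\omega$ to $E_j$ are orthogonal for the form defined by $\Omega'|_{E_j}$. By induction $\int\alpha^2\Omega'\eta_j\le0$, with equality only if $\alpha|_{E_j}=0$. These $d$ numbers have sum $Q_\Omega(\alpha)=0$, so $\alpha|_{E_j}=0$ for all $j$. As $d\ge3$, each entry of $A$ appears in one of these restrictions, and hence $\alpha=0$. \qed

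\subsection{The K\"ahler case}

Statement (1) follows from the linear case applied at each point. For (2), let $\Omega$ be a product of $d-2$ K\"ahler forms and let $h$ be a K\"ahler form. On smooth real functions consider the operator
$$Lu:=\frac{i\partial\bar\partial u\wedge h\wedge\Omega}{h^d}.$$
By \eqref{eq:restrict} and the linear case of (1), we have $i\xi\wedge\bar\xi\wedge h\wedge\Omega>0$ for every non-zero $(1,0)$-covector $\xi$. So $L$ is elliptic. Since $h\wedge\Omega$ is closed, Stokes' theorem gives
$$\int_Xv\,(Lu)\,h^d=-\int_Xi\partial v\wedge\bar\partial u\wedge h\wedge\Omega.$$
Thus $L$ is formally self-adjoint and its kernel consists of the constants. The image of an elliptic operator on a compact manifold is the orthogonal complement of the kernel of its adjoint \cite[Chapter VI, Corollary 2.4]{Dem}. Hence the image of $L$ consists of the functions $f$ with $\int_Xfh^d=0$.

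Now let $\alpha$ be a closed real $(1,1)$-form with $\int_X\alpha\wedge h\wedge\Omega=0$. After adding a suitable $i\partial\bar\partial u$ to $\alpha$, we may assume that $\alpha\wedge h\wedge\Omega=0$ at every point. By the linear case $\alpha^2\wedge\Omega\le0$ everywhere, with equality only where $\alpha$ vanishes. So $Q_\Omega$ is negative definite on the orthogonal complement of the class of $h$. It is positive on that class by (1), and therefore has the Hodge-Riemann property. \qed

\end{document}
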